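\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Qbar}{\bar{\Q}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bz}{{\mathbf z}}

\begin{document}
\title{Diophantine equations in polynomial orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghioca, Tucker, and Zieve showed that the intersection of a line with a product of polynomial orbits is described by finitely many cosets of semigroups, and asked how far this description extends. For polynomials of equal degree, we establish it for \emph{every} subvariety when the polynomials and the starting points are defined over $\Z$, and for every linear subvariety when they are defined over the algebraic integers. The first result is effective: there is an algorithm that solves any system of polynomial equations and inequalities in the terms of such orbits. We also prove an effective dynamical Mordell--Lang theorem for split polynomial maps over $\Z$ of arbitrary degrees at least $2$, with optimal dependence on the height of the subvariety. The proofs use an auxiliary polynomial to decide multiplicative relations among values of B\"ottcher coordinates, and the Subspace Theorem to limit the cancellation between powers of these values.
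\end{abstract}

\maketitle

\section{Introduction}
Polynomial equations in the elements of a finitely generated multiplicative group are well understood. Much less is known when the unknowns run through nonlinear recurrence sequences. Let $\N$ be the set of positive integers, let $\N_0=\N\cup\{0\}$, and write $f^n$ for the $n$-th iterate of a map $f$. Given $f_1,\ldots,f_r\in\C[z]$ of degree at least $2$ and $a_1,\ldots,a_r\in\C$, put
$$x(\bn)=(f_1^{n_1}(a_1),\ldots,f_r^{n_r}(a_r))\quad\text{for }\bn=(n_1,\ldots,n_r)\in\N_0^r.$$
We abbreviate $x(n,\ldots,n)$ to $x(n)$. Thus $x(n)$ runs through an orbit of the split map $F=(f_1,\ldots,f_r)$. The following is the coordinatewise case of the question on commutative semigroups raised in \cite[Section~1]{GTZ12}.

\begin{problem}[Ghioca--Tucker--Zieve]\label{prob:GTZ}
Let $V$ be a closed subvariety of $\A^r$. Is
$$Z(V)=\{\bn\in\N_0^r:\ x(\bn)\in V\}$$
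a finite union of cosets of subsemigroups of $\N_0^r$?
\end{problem}

The dynamical Mordell--Lang conjecture for $F$ concerns only the diagonal $n_1=\cdots=n_r$. There, and in general, one would like to find the solutions as well as describe their shape.

\begin{problem}\label{prob:effective}
Give an algorithm that computes $Z(V)$, or at least the return set $\{n\in\N_0:\ x(n)\in V\}$.
\end{problem}

Ghioca, Tucker, and Zieve treated lines, first for two polynomials of equal degree \cite{GTZ08} and then in general \cite{GTZ12}. Pakovich \cite{Pak26} recently extended their theorem on the intersection of two orbits to rational functions. These proofs rest on the theorems of Siegel and Faltings, which confines them to curves. Scanlon \cite{Sca08} described the relations among the terms of a \emph{single} orbit tending to a superattracting fixed point over a discretely valued field. For three unrelated orbits of integers, we know of no earlier answer to Problem~\ref{prob:GTZ} even when $V$ is a plane in $\A^3$.

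More is known on the diagonal. Scanlon \cite{Sca11} treated real orbits near fixed points, Xie \cite{Xie17} treated all polynomial maps of the plane over $\Qbar$, and a recent preprint of Y.~Zhang \cite{Zha26} treats all split maps. Zhang also bounds the arithmetic progressions that occur, but these results do not bound the isolated return times. For general commuting maps, the analogue of Problem~\ref{prob:GTZ} has a negative answer and that of Problem~\ref{prob:effective} is unsolvable \cite{GTZ12,SY14}.

We regard $\Qbar$ as a subfield of $\C$ and use the following terminology.

\begin{definition}
A \emph{pair of degree $d$} is a pair $(f,a)$ where $f\in\Qbar[z]$ has degree $d\geq 2$ and $a\in\Qbar$. It is \emph{preperiodic} if the orbit of $a$ is finite, and \emph{escaping} if $|f^n(a)|\to\infty$. It is \emph{real} (respectively \emph{integral}) if $a$ and the coefficients of $f$ are real (respectively algebraic integers).

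A subset of $\N_0^r$ is \emph{elementary} if it is defined by a finite Boolean combination of conditions
$$n_i\leq c,\qquad n_i-n_j\leq c,\qquad n_i\equiv c \pmod k\qquad (c\in\Z,\ k\in\N).$$
\end{definition}

An orbit that does not escape is bounded. Hence every pair defined over $\Z$ is preperiodic or escaping, and our first theorem applies to it.

\begin{theorem}\label{thm:real}
Let $(f_1,a_1),\ldots,(f_r,a_r)$ be real pairs of degree $d$, each of which is preperiodic or escaping. Let $P\in(\Qbar\cap\R)[X_1,\ldots,X_r]$. Then the three subsets of $\N_0^r$ on which $P(x(\bn))$ is zero, positive, and negative are elementary. There is an algorithm that computes them from $P$ and the pairs.
\end{theorem}

In our second theorem the orbits need not be real, and they need not escape under the same complex embedding.

\begin{theorem}\label{thm:integral}
Let $(f_1,a_1),\ldots,(f_r,a_r)$ be integral pairs of degree $d$ and let $P_1,\ldots,P_r\in\C[z]$. Then the set of solutions $\bn\in\N_0^r$ of
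$$P_1(f_1^{n_1}(a_1))+\cdots+P_r(f_r^{n_r}(a_r))=0$$
is elementary.
\end{theorem}

Our first corollary answers Problem~\ref{prob:GTZ} in two settings, with no restriction on the dimension of $V$.

\begin{corollary}\label{cor:GTZ}
Suppose that the degrees of $f_1,\ldots,f_r$ are powers of one integer, and that one of the following holds:
\begin{itemize}
\item[(i)] the pairs $(f_i,a_i)$ are defined over $\Z$, and $V\subseteq\A^r_\C$ is any closed subvariety;
\item[(ii)] the pairs $(f_i,a_i)$ are integral, and $V\subseteq\A^r_\C$ is an affine linear subvariety.
\end{itemize}
Then $Z(V)$ is a finite union of cosets of finitely generated subsemigroups of $\N_0^r$. In case (i), these can be computed when $V$ is defined over $\Qbar$.
\end{corollary}

We do not solve Problem~\ref{prob:GTZ} in full. In particular, multiplicatively independent degrees remain open; see Section~\ref{sec:comments}. On the diagonal, however, no condition on the degrees is needed.

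\begin{corollary}\label{cor:DML}
Let $f_1,\ldots,f_r\in\Z[z]$ have arbitrary degrees at least $2$ and let $a_1,\ldots,a_r\in\Z$. One can compute $k\in\N$, and for every $L\in\N$ a constant $C$, with the following property. If $P\in\Z[X_1,\ldots,X_r]$ has degree at most $L$ and coefficients of absolute value at most $H$, where $H\geq 3$, then in the range
$$n\geq \log_2\log H+C$$
the sign of $P(x(n))$, in $\{-1,0,1\}$, depends only on $n$ modulo $k$. In particular, the return set of every subvariety defined over $\Qbar$ can be computed.
\end{corollary}

The term $\log_2\log H$ is best possible: take $P=X_1-f_1^m(a_1)$ for an escaping pair of degree $2$. The proof of Theorem~\ref{thm:integral} also gives an analogue of Pillai's inequality for differences of powers.

\begin{corollary}\label{cor:Pillai}
Let $(f_1,a_1)$ and $(f_2,a_2)$ be escaping pairs of degree $d$ such that the orbit of $(a_1,a_2)$ under $(f_1,f_2)$ is Zariski dense in $\A^2$. For every $\epsilon>0$, all but finitely many $(m,n)\in\N_0^2$ satisfy
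$$|f_1^m(a_1)-f_2^n(a_2)|\geq\max\{|f_1^m(a_1)|,|f_2^n(a_2)|\}^{1-\epsilon}.$$
\end{corollary}

\begin{remark}
If $Z(V)$ is elementary, there is $k\in\N$ such that $\bn+(k,\ldots,k)\in Z(V)$ whenever $\bn\in Z(V)$ and $\min n_i$ is large. Every such solution therefore lies on a closed subset of $V$ that $F^k$ maps into itself. Also, the pairs in Theorem~\ref{thm:real} may be repeated. Since Presburger arithmetic is decidable, one can decide every sentence obtained from polynomial equations and inequalities in the terms of these orbits by Boolean operations and quantification over the indices.
\end{remark}

\begin{example}
Let $u_n=1,2,5,26,\ldots$ be the orbit of $1$ under $z^2+1$, let $s_n=2,3,7,43,\ldots$ be Sylvester's sequence, and let $t_n=4,14,194,\ldots$ be the Lucas--Lehmer sequence. Theorem~\ref{thm:real} gives an algorithm for solving equations such as $u_ks_l-u_ms_n=t_p$. If $c_n$ is the orbit of $1+\sqrt{-1}$ under $z^2+\sqrt{-1}$, then Theorem~\ref{thm:integral} applies to $\operatorname{Re}c_l+\operatorname{Im}c_m=u_n$.
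\end{example}

We now describe the method. An escaping orbit has the form $\psi(\alpha^{d^n})$, where $\psi$ is a Laurent series with algebraic coefficients and $\alpha$ is usually transcendental. We single out the indices that lie within a bounded distance of the largest one, and regard the remaining terms as coefficients of small height. This separation of scales is familiar from the model theory of sparse sequences \cite{Sem80,MT06}. It turns $P(x(\bn))$ into a series $\sum c_\gamma\gamma^{d^n}$ in which each $\gamma$ is a monomial in the numbers $\alpha_i$.

For real orbits the first non-zero term dominates, much as in \cite{Sca11}. The difficulty is to \emph{find} that term, since numerical computation cannot confirm that two monomials in the $\alpha_i$ are equal. An auxiliary polynomial converts each such equality into a certificate that can be checked in finite time. The construction belongs to Mahler's method \cite{Mah29}. Its dimension counting form for B\"ottcher coordinates is due to Nguyen \cite{Ngu23}, and Xie \cite{Xie22} proved a general algebraicity criterion and described the multiplicative relations among their values. Proposition~\ref{prop:aux} and Lemma~\ref{lem:pairwise} below are essentially contained in Xie's work; we include short proofs.

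For non-real orbits several terms may have the same modulus. When the variables are separated, we show that either these terms are all algebraic or there are at most two of them. We then prove a lower bound of Gelfond type for $|(\alpha/\beta)^{d^n}-c|$, although $\alpha$ and $\beta$ need not be algebraic. This step combines Silverman's device of moving back along the orbit \cite{Sil93} with the way Corvaja and Zannier apply the Subspace Theorem to functions vanishing to increasing orders \cite{CZ02}.

\section{Notation and preliminary results}
\subsection{Heights}
Let $h$ be the absolute logarithmic Weil height. For a polynomial $P$ over $\Qbar$, let $\|P\|$ be the largest modulus of its coefficients, and let $h(P)$ be the height of the projective point whose coordinates are $1$ and these coefficients. We use the following standard facts \cite{BG06}. If $\xi\neq0$ and $P\neq 0$ are defined over a number field $K$, then
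\begin{equation}\label{eq:Liouville}
\bigl|\log|\xi|\bigr|\leq[K:\Q]h(\xi),\qquad \log\|P\|\leq[K:\Q]h(P).
\end{equation}
If $P$ has degree at most $L$ in each of $r$ variables, and $R$ is obtained by substituting algebraic numbers $\xi_j$ for some or all of them, then
\begin{equation}\label{eq:subst}
h(R)\leq h(P)+L\sum_j h(\xi_j)+r\log(L+1).
\end{equation}
Finally, a pair of degree $d$ satisfies $h(f^n(a))\leq Cd^n$ for all $n$, with a computable $C$.

\subsection{B\"ottcher values}
The next proposition is B\"ottcher's theorem \cite[Chapter~9]{Mil06}, stated for the inverse coordinate. We recall the construction because we need computable constants.

\begin{proposition}\label{prop:Bottcher}
Let $(f,a)$ be an escaping pair of degree $d$, let $\ell$ be the leading coefficient of $f$, and let $b^{d-1}\ell=1$. There are a Laurent series $\psi(w)=bw+O(1)$ in $1/w$, numbers $B\geq1$ and $n_0\in\N$, and $\alpha\in\C$ such that:
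\begin{itemize}
\item[(a)] the coefficients of $\psi$ lie in the field generated by $b$ and the coefficients of $f$;
\item[(b)] for $|w|\geq B$ the series converges, $|\psi(w)|\leq2|bw|$, and $f(\psi(w))=\psi(w^d)$;
\item[(c)] $|\alpha|^{d^{n_0}}\geq 2B$, and $f^n(a)=\psi(\alpha^{d^n})$ for $n\geq n_0$.
\end{itemize}
If the pair is real and $f^n(a)$ has constant sign for large $n$, one can take $b$ real and $\alpha>1$. One can compute $B$, $n_0$, each coefficient of $\psi$, and $|\alpha|$ to any given accuracy.
\end{proposition}

\begin{proof}
The polynomial $g(z)=f(bz)/b$ is monic. Choose $B_0\geq2$ with $|g(z)/z^d-1|\leq1/10$ for $|z|\geq B_0$. This region is stable under $g$, and on it
$$\phi(z)=z\exp\Bigl(\sum_{j\geq0}\frac1{d^{j+1}}\log\frac{g^{j+1}(z)}{(g^j(z))^d}\Bigr)$$
satisfies $\phi(g(z))=\phi(z)^d$. Both $\phi(z)/z$ and its reciprocal are within $1/8$ of $1$. Let $|w|\geq B:=2B_0$. Comparing $1/\phi(1/t)-1/w$ with $t$ on $|t|=1/B_0$, Rouch\'e's theorem gives a unique $z$ with $|z|\geq B_0$ and $\phi(z)=w$. Setting $\psi(w)=bz$ gives (b). The functional equation determines the coefficients of $\psi$ recursively from $b$, which gives (a).

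Put $z_n=f^n(a)/b$. Choose $n_0$ with $|z_{n_0}|\geq5B_0$ and $\alpha$ with $\alpha^{d^{n_0}}=\phi(z_{n_0})$. Then (c) holds, and $\log|\alpha|$ is within $d^{-n}$ of $d^{-n}\log|z_n|$ for $n\geq n_0$. In the real case the eventual sign $s$ satisfies $s^{d-1}\ell>0$. We may therefore take $b=s|\ell|^{-1/(d-1)}$, choose $n_0$ with $z_{n_0}\geq 5B_0$, and take $\alpha>1$.
\end{proof}

We call $\alpha$ a \emph{B\"ottcher value} of $(f,a)$. Note that $|\alpha|>1$, that $\alpha^{d^u}$ is a B\"ottcher value of $(f,f^u(a))$, and that $\bar\alpha$ is one of the complex conjugate pair.

Now consider $r$ escaping pairs of degree $d$, with associated $\psi_i,b_i,\alpha_i$ and a common $n_0$. Let $K$ be a number field over which the pairs and the $\psi_i$ are defined. We always write
$$N=d^n,\qquad N_0=d^{n_0},\qquad \alpha^\mu=\alpha_1^{\mu_1}\cdots\alpha_r^{\mu_r}\quad(\mu\in\Z^r).$$
Let $E_L$ be the space of $P\in K[X_1,\ldots,X_r]$ of degree at most $L$ in each variable. For $P\in E_L$, expand
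$$P(\psi_1(w_1),\ldots,\psi_r(w_r))=\sum_{\mu_1,\ldots,\mu_r\leq L}p_\mu w^\mu.$$
Let $\Gamma_L$ be the set of all $\alpha^\mu$ with $\mu_1,\ldots,\mu_r\leq L$. For each $\theta>0$, only finitely many such $\mu$ satisfy $|\alpha^\mu|\geq\theta$. Hence for $\gamma\in\Gamma_L$ the sum
$$c_\gamma(P)=\sum_{\alpha^\mu=\gamma}p_\mu$$
is finite and defines a linear form $c_\gamma:E_L\to K$. Cauchy's estimates and Proposition~\ref{prop:Bottcher} give $\sum|p_\mu||\alpha^\mu|^{N_0}\leq C_L\|P\|$ with a computable $C_L$. Therefore, for $n\geq n_0$ and $\theta>0$,
\begin{equation}\label{eq:expansion}
P(x(n))=\sum_{\gamma\in\Gamma_L}c_\gamma(P)\gamma^N,\qquad
\sum_{|\gamma|\leq\theta}|c_\gamma(P)\gamma^N|\leq C_L\|P\|\theta^{N-N_0}.
\end{equation}

\subsection{Separation of scales}
For a non-empty $I\subseteq\{1,\ldots,r\}$, a vector $\bu\in\N_0^I$, and $T\in\N_0$, let $\Omega_T(I,\bu)$ be the set of $\bn\in\N_0^r$ for which there is an integer $n\geq T$ with
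$$n_i=n+u_i\quad(i\in I),\qquad n_j\leq n-T\quad(j\notin I).$$
This set is elementary.

\begin{lemma}\label{lem:cover}
Assign a number $T(I,\bu)\in\N_0$ to every $(I,\bu)$. Then $\N_0^r$ is the union of a finite set and finitely many of the sets $\Omega_{T(I,\bu)}(I,\bu)$. If the assignment is computable, so is such a covering.
\end{lemma}

\begin{proof}
The sets $\Omega_0(\{i\},0)$ cover $\N_0^r$. It suffices to cover each $\Omega_0(I,\bu)$, and we use descending induction on $|I|$. Let $T=T(I,\bu)$ and $\bn\in\Omega_0(I,\bu)\setminus\Omega_T(I,\bu)$. Only finitely many such $\bn$ have $n<T$. For the others, choose $j\notin I$ with $n_j$ maximal, so that $0\leq n-n_j<T$. Then $\bn\in\Omega_0(I\cup\{j\},\bu')$, where $u'_j=0$ and $u'_i=u_i+n-n_j$ for $i\in I$. There are finitely many possibilities for $j$ and $\bu'$.
\end{proof}

\subsection{Results used for non-real orbits}
Nothing in this subsection is needed for Theorem~\ref{thm:real}. A polynomial of degree $d$ is \emph{integrable} if it is linearly conjugate to $z^d$ or to $\pm C_d$, where $C_d(z+1/z)=z^d+z^{-d}$. In that case $\psi$ is a Laurent polynomial, so the B\"ottcher values are algebraic.

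\begin{theorem}\label{thm:known}
The following hold.
\begin{itemize}
\item[(a)] \textup{(Medvedev--Scanlon \cite[Theorem~2.30]{MS14}.)} Let $f_1,\ldots,f_r$ be non-integrable of degree $d$, with $r\geq2$. If an irreducible subvariety $W\subsetneq\A^r$ is periodic under $F$, then its projection to some two of the coordinates is contained in a curve.
\item[(b)] \textup{(Xie \cite{Xie17}.)} For a polynomial self-map of $\A^2$, a point, and a curve, all defined over $\Qbar$, the return set is the union of a finite set and finitely many infinite arithmetic progressions.
\item[(c)] \textup{(Nguyen \cite[Theorem~1.4]{Ngu23}.)} A product of integer powers of B\"ottcher values of non-integrable escaping pairs of degree $d$ is a root of unity or transcendental. In particular, each such value $\alpha$ has transcendental modulus, since $|\alpha|^2=\alpha\bar\alpha>1$.
\end{itemize}
\end{theorem}

We use the Subspace Theorem in the form \cite[Theorem~7.2.2]{BG06}. The absolute values of $K$ are normalized so that the absolute multiplicative height is $H(\bz)=\prod_v|\bz|_v$, where $|\bz|_v=\max_j|z_j|_v$.

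\begin{theorem}\label{thm:subspace}
Let $S$ be a finite set of places of a number field $K$ and let $\eta>0$. For $v\in S$, let $\ell_{v,1},\ldots,\ell_{v,D}$ be independent linear forms in $D$ variables whose coefficients lie in $K_v$ and are algebraic over $K$. Then the solutions $\bz\in K^D\setminus\{0\}$ of
$$\prod_{v\in S}\prod_{j=1}^D\frac{|\ell_{v,j}(\bz)|_v}{|\bz|_v}<H(\bz)^{-D-\eta}$$
lie in finitely many proper subspaces of $K^D$.
\end{theorem}

\begin{lemma}\label{lem:closure}
The Zariski closure $Y$ of $\{x(n):n\geq m\}$ is independent of $m$ for large $m$, and some iterate of $F$ maps each irreducible component of $Y$ onto itself.
\end{lemma}

\begin{proof}
The closures decrease with $m$, so they stabilize. Since $F$ is finite, it is a closed map, and thus $F(Y)=Y$. Each component of $Y$ is then the image of a component, so $F$ permutes the components.
\end{proof}

\section{Proof of Theorem~\ref{thm:real}}
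\subsection{The auxiliary polynomial}
Consider $r$ escaping pairs of degree $d$. We call a polynomial $P$ \emph{null} if $P(x(n))=0$ for all large $n$. The pairs need not be real in the following proposition.

\begin{proposition}\label{prop:aux}
If $\alpha_1,\ldots,\alpha_r$ are multiplicatively dependent, there is a non-zero null polynomial in $K[X_1,\ldots,X_r]$.
\end{proposition}

\begin{proof}
Let $\alpha^e=1$ with $e\in\Z^r\setminus\{0\}$. Put $A=\max|\alpha_i|$ and $A_0=\min|\alpha_i|>1$. Choose $C_0$ with $\sum_ih(f_i^n(a_i))\leq C_0N$ for all $n$, and fix $M\in\N$ such that
\begin{equation}\label{eq:M}
M\log A_0-r\log A>[K:\Q]C_0.
\end{equation}
Let $\mathcal B=\Z^r\cap[-ML,L]^r$. Since $\alpha^{\mu+e}=\alpha^\mu$, every value of $\alpha^\mu$ on $\mathcal B$ is attained at some $\mu\in\mathcal B$ with $\mu+e\notin\mathcal B$. The number of values is therefore at most
$$(|e_1|+\cdots+|e_r|)\,((M+1)L+1)^{r-1}.$$
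Fix $L$ so large that this is less than $(L+1)^r=\dim E_L$. There is then a non-zero $P\in E_L$ with $c_\gamma(P)=0$ for all these values $\gamma$.

Every other element of $\Gamma_L$ is $\alpha^\mu$ with some $\mu_i<-ML$, so it has modulus at most $A^{rL}A_0^{-ML}$. If $P(x(n))\neq0$ and $n\geq n_0$, then \eqref{eq:Liouville}, \eqref{eq:subst}, and \eqref{eq:expansion} give
$$-[K:\Q]C_0LN-O(1)\leq\log|P(x(n))|\leq-(M\log A_0-r\log A)LN+O(1).$$
By \eqref{eq:M}, this is impossible for large $n$.
\end{proof}

\subsection{Finding the dominant term}
In this subsection the pairs are real and escaping, and each orbit has eventually constant sign. We take $K\subset\R$ and $\alpha_i>1$.

\begin{lemma}\label{lem:null}
There is an algorithm that enumerates the null polynomials in $K[X_1,\ldots,X_r]$.
\end{lemma}

\begin{proof}
For each $P$, Hilbert's basis theorem provides $k\in\N$ and an identity
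$$P\circ F^k=\sum_{j=0}^{k-1}G_j\cdot(P\circ F^j),\qquad G_j\in K[X_1,\ldots,X_r],$$
which can be found by search. It follows that $P$ is null if and only if $P(x(n))$ vanishes for $k$ consecutive values of $n$. We search for such values for all $P$ in parallel.
\end{proof}

\begin{lemma}\label{lem:decide}
There is an algorithm that decides, for $e\in\Z^r$, whether $\alpha^e$ is less than, equal to, or greater than $1$.
\end{lemma}

\begin{proof}
Let $\Lambda=\{e\in\Q^r:\sum e_i\log\alpha_i=0\}$. If $e\notin\Lambda$, sufficiently accurate approximations to the $\alpha_i$ confirm this and give the sign of the sum. It remains to find a procedure that halts exactly when $e\in\Lambda$, since the two can then be run in parallel.

Call a non-zero $e'\in\Q^r$ \emph{certified} if there is a non-zero null polynomial $P$ with the following property: whenever $X^\mu$ and $X^\nu$ occur in $P$ and $\mu-\nu\notin\Q e'$, we have $\mu-\nu\notin\Lambda$. By Lemma~\ref{lem:null} and the preceding paragraph, the certified vectors can be enumerated.

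A certified $e'$ belongs to $\Lambda$. Otherwise the numbers $\alpha^\mu$, for $X^\mu$ occurring in $P$, would be pairwise distinct. Since $x(n)^\mu\sim b^\mu(\alpha^\mu)^N$, one monomial would dominate, and $P$ would not be null.

Conversely, let $e'\in\Lambda\setminus\{0\}$ have minimal support $J$. Every element of $\Lambda$ supported on $J$ is proportional to $e'$. Proposition~\ref{prop:aux}, applied to the pairs indexed by $J$, gives a non-zero null polynomial in the variables $X_j$ with $j\in J$. This polynomial certifies $e'$.

A subspace of $\Q^r$ is spanned by its non-zero vectors of minimal support, so the certified vectors span $\Lambda$. The required procedure lists them until $e$ lies in the span of those listed.
\end{proof}

\begin{proposition}\label{prop:sign}
Given $L$, one can compute linear forms $c_1,\ldots,c_s:E_L\to K$ and a constant $C$ with the following property. If $R\in E_L$ and
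$$d^n\geq C(1+h(R)),$$
then $R(x(n))$ has the sign of the first non-zero number among $c_1(R),\ldots,c_s(R)$, and is zero if they all vanish.
\end{proposition}

\begin{proof}
List $\Gamma_L$ as $\gamma_1>\gamma_2>\cdots$ and put $c_j=c_{\gamma_j}$. We have $\gamma_1=(\alpha_1\cdots\alpha_r)^L$ and $\gamma_j\geq\gamma_1\alpha_1^{-j}$. Hence the exponents $\mu$ that contribute to $\gamma_1,\ldots,\gamma_j$ lie in a computable finite set. Sorting that set with Lemma~\ref{lem:decide}, we can compute $c_1,\ldots,c_j$ and approximate $\gamma_1,\ldots,\gamma_j$.

Let $U_s=\ker c_1\cap\cdots\cap\ker c_s$ and $U=\bigcap_sU_s$. By \eqref{eq:expansion}, an element of $U$ vanishes at $x(n)$ for every $n\geq n_0$. If $R\notin U$ and $j$ is the first index with $c_j(R)\neq0$, then
\begin{equation}\label{eq:dominant}
|R(x(n))-c_j(R)\gamma_j^N|\leq C_L\|R\|\gamma_{j+1}^{N-N_0}\qquad(n\geq n_0),
\end{equation}
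so $R$ is not null. Thus $U$ is the space of null polynomials in $E_L$. Since $E_L$ has finite dimension, $U_s=U$ for some $s$. We can find such an $s$: compute bases of $U_1,U_2,\ldots$, run the enumeration of Lemma~\ref{lem:null} in parallel, and stop when all members of one of these bases have been listed.

This settles the case in which $c_1(R),\ldots,c_s(R)$ all vanish. Otherwise \eqref{eq:dominant} holds with $j\leq s$. Since $h(c_j(R))\leq h(R)+O(1)$, the inequalities \eqref{eq:Liouville} give a computable $C_1$ such that
$$\log\frac{C_L\|R\|\gamma_{j+1}^{-N_0}}{|c_j(R)|}\leq C_1(1+h(R)).$$
It suffices to choose $C\geq N_0$ with $C\log(\gamma_j/\gamma_{j+1})>C_1$ for $1\leq j\leq s$.
\end{proof}

\subsection{Completion of the proof}
By iterating until an orbit repeats or becomes large, we can tell which pairs are preperiodic. For such a pair, $f_i^{n_i}(a_i)$ takes finitely many values, each on a computable elementary set. After substituting these values in $P$, we may assume that all pairs are escaping.

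Next write $n_i=2m_i+\varepsilon_i$ with $\varepsilon_i\in\{0,1\}$. The orbit of $f_i^{\varepsilon_i}(a_i)$ under $f_i^2$ has eventually constant sign, because $f_i^2$ has even degree or positive leading coefficient. For fixed $\varepsilon_1,\ldots,\varepsilon_r$, an elementary condition on the $m_i$ is an elementary condition on the $n_i$. So we may assume that every orbit has eventually constant sign. We take $K\subset\R$ to contain the coefficients of $P$, and $L$ such that $P\in E_L$.

We use induction on $r$, the case $r=0$ being trivial. Given $(I,\bu)$, apply Proposition~\ref{prop:sign} to the pairs $(f_i,f_i^{u_i}(a_i))$ with $i\in I$, obtaining $c_1,\ldots,c_s$ and $C$. For $\bn\in\Omega_T(I,\bu)$ put $y=(f_j^{n_j}(a_j))_{j\notin I}$, and let $R$ be obtained from $P$ by substituting $y$ for the variables outside $I$. By \eqref{eq:subst},
$$1+h(R)\leq C'd^{n-T},$$
where $C'$ is computable and independent of $T$ and $\bn$. Choose $T=T(I,\bu)$ with $d^T\geq CC'$. Then the sign of $P(x(\bn))$ on $\Omega_T(I,\bu)$ is determined by the signs of $c_1(R),\ldots,c_s(R)$.

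By linearity, $c_j(R)=Q_j(y)$ for computable polynomials $Q_j$ over $K$ in fewer than $r$ variables, which do not depend on $\bn$. The induction hypothesis applies to each $Q_j$. Hence the three sets in the theorem meet $\Omega_T(I,\bu)$ in computable elementary sets. Lemma~\ref{lem:cover} and direct evaluation at the finitely many remaining points complete the proof. \qed

\section{Proof of Theorem~\ref{thm:integral}}
\subsection{Terms of equal modulus}
All pairs in this subsection and the next are escaping and of degree $d$.

\begin{lemma}\label{lem:curve}
Let $r=2$. If a non-zero polynomial $P$ vanishes at $x(n)$ for infinitely many $n$, then $\alpha_1$ and $\alpha_2$ are multiplicatively dependent.
\end{lemma}

\begin{proof}
The points are algebraic, so we may assume that $P$ is defined over $\Qbar$. By Theorem~\ref{thm:known}(b), $P(x(n))=0$ along a progression $n=m+kt$ with $t\in\N_0$ and $k\geq1$. Since $x(n)^\mu\sim b^\mu(\alpha^\mu)^N$, at least two monomials $X^\mu$ of $P$ maximize $|\alpha^\mu|$. The group $\{e\in\Z^2:|\alpha^e|=1\}$ therefore has rank one. Let $e$ generate it, and put $w=\alpha^e$ and $z_t=w^{d^{m+kt}}$. Dividing $P(x(n))$ by $(\alpha^\mu)^N$ for a maximizing $\mu$, we find a non-zero Laurent polynomial $G$ with $G(z_t)\to0$.

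The limit points of $(z_t)$ thus form a finite subset $\Sigma$ of the unit circle, which is stable under $z\mapsto z^{d^k}$. Let $\delta_t$ be the distance along the circle from $z_t$ to $\Sigma$. Then $\delta_t\to0$, while $\delta_{t+1}=d^k\delta_t$ as soon as $\delta_t$ is small. Hence $z_t\in\Sigma$ for all large $t$, and $w$ is a root of unity.
\end{proof}

\begin{lemma}\label{lem:pairwise}
Suppose that $f_1,\ldots,f_r$ are non-integrable. If $\alpha_1,\ldots,\alpha_r$ are multiplicatively dependent, then so are two of them.
\end{lemma}

\begin{proof}
We have $r\geq2$ because $|\alpha_1|>1$. By Proposition~\ref{prop:aux} and Lemma~\ref{lem:closure}, infinitely many $x(n)$ lie on a proper irreducible periodic subvariety. Apply Theorem~\ref{thm:known}(a) and then Lemma~\ref{lem:curve}.
\end{proof}

\begin{lemma}\label{lem:modulus}
Let each of $\gamma$ and $\gamma'$ be a positive integer power of a B\"ottcher value of a non-integrable pair. If $|\gamma|=|\gamma'|$, then $\gamma'/\gamma$ or $\gamma'/\bar\gamma$ is a root of unity.
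\end{lemma}

\begin{proof}
Each of $\gamma,\bar\gamma,\gamma',\bar\gamma'$ spans a line in the $\Q$-vector space $\C^*\otimes\Q$. By Lemma~\ref{lem:pairwise}, the distinct lines among these are linearly independent. Suppose that the line of $\gamma'$ contains neither $\gamma$ nor $\bar\gamma$. Projecting the relation $\gamma\bar\gamma=\gamma'\bar\gamma'$ to this line shows that $\gamma'$ or $\gamma'\bar\gamma'$ is a root of unity, contrary to $|\gamma'|>1$. So $\gamma'$ is multiplicatively dependent with $\gamma$ or with $\bar\gamma$, and comparing moduli gives the result.
\end{proof}

\subsection{A bound for cancellation}
\begin{proposition}\label{prop:Gelfond}
Suppose that $|\alpha_1|=|\alpha_2|$ and that $w=\alpha_1/\alpha_2$ is not a root of unity. For every $c\in\Qbar$ and $\epsilon>0$, we have
$$|w^{d^n}-c|\geq\exp(-\epsilon d^n)\quad\text{for all large }n.$$
\end{proposition}

\begin{proof}
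Suppose that the inequality fails infinitely often, so that $|c|=1$. Enlarge $K$ to contain $\sqrt{-1}$. The place $v$ given by $K\subset\C$ then has $K_v=\C$ and $|\cdot|_v=|\cdot|^{2/[K:\Q]}$. Let $C_0$ be as in the proof of Proposition~\ref{prop:aux}, with $r=2$. Fix $L$ so large that $D=(L+1)^2$ satisfies
\begin{equation}\label{eq:D}
\frac{D(D-1)}{[K:\Q]}\log|\alpha_2|>(D+1)C_0L.
\end{equation}
Then fix $k$ with $\epsilon d^k\geq D\log|\alpha_2|$.

Factor $z^{d^k}-c$ into distinct linear factors and replace $n$ by $n-k$. We obtain a $d^k$-th root $c'$ of $c$ and an infinite set $\mathcal N\subseteq\N$ such that
\begin{equation}\label{eq:close}
|w^N-c'|\ll|\alpha_2|^{-DN}\qquad(n\in\mathcal N).
\end{equation}
Here and below, implied constants are independent of $n$. We do not adjoin $c'$ to $K$.

For $P\in E_L\otimes_K\Qbar$, the series $P(\psi_1(c't),\psi_2(t))$ belongs to $t^{2L}\Qbar[[1/t]]$. Requiring it to be $O(t^{2L-j})$ imposes at most $j$ linear conditions. Hence $E_L\otimes_K\Qbar$ has a basis $R_0,\ldots,R_{D-1}$ with
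$$R_j(\psi_1(c't),\psi_2(t))=O(t^{2L-j})\quad\text{as }t\to\infty.$$
Let $n\in\mathcal N$ be large and put $t=\alpha_2^N$, so that $x(n)=(\psi_1(w^Nt),\psi_2(t))$. The derivative of $\psi_1$ is bounded near infinity. By \eqref{eq:close}, replacing $c'$ with $w^N$ therefore changes the value of $R_j$ by $O(|t|^{2L-D})$. Thus
$$|R_j(x(n))|\ll|t|^{2L-j}\qquad(0\leq j<D).$$

Let $\bz\in K^D$ be the vector of values at $x(n)$ of the monomials in $E_L$. Its largest coordinate has modulus $\gg|t|^{2L}$, and $\log H(\bz)\leq C_0LN$. The numbers $R_j(x(n))$ are the values at $\bz$ of $D$ fixed independent linear forms with algebraic coefficients, and
$$\prod_{j=0}^{D-1}\frac{|R_j(x(n))|_v}{|\bz|_v}\ll|\alpha_2|^{-ND(D-1)/[K:\Q]}.$$
By \eqref{eq:D}, the left side is less than $H(\bz)^{-D-1}$ for large $n\in\mathcal N$. Theorem~\ref{thm:subspace} yields a non-zero polynomial that vanishes at infinitely many $x(n)$. By Lemma~\ref{lem:curve}, $\alpha_1$ and $\alpha_2$ are multiplicatively dependent. As $|\alpha_1|=|\alpha_2|>1$, their quotient is a root of unity, a contradiction.
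\end{proof}

\subsection{Sums along the diagonal}
\begin{proposition}\label{prop:dichotomy}
Consider integral pairs of degree $d$, let $P_1,\ldots,P_r\in\Qbar[z]$, and put $S(n)=\sum_iP_i(f_i^n(a_i))$. There are $k\in\N$ and $\delta>0$ such that on each residue class modulo $k$, either $S(n)$ is constant for large $n$, or $h(S(n))\geq\delta d^n$ for all large $n$.
\end{proposition}

\begin{proof}
After clearing denominators, we may assume that all the data are defined over the ring of integers of a number field $K$. Let $\sigma:K\to\C$ be an embedding. Each pair $(\sigma f_i,\sigma a_i)$ is escaping or has bounded orbit. Proposition~\ref{prop:Bottcher} therefore gives
\begin{equation}\label{eq:powersum}
\sigma(S(n))=\sum_{j}c_j\gamma_j^N+O(1),
\end{equation}
where the sum is finite, the $c_j$ are algebraic, and each $\gamma_j$ is a positive integer power of a B\"ottcher value of one of these pairs.

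For a root of unity $\zeta$, the sequence $\zeta^{d^n}$ is eventually periodic. Choose a common period $k$ for all roots of unity that occur as quotients $\gamma_i/\gamma_j$, for all $\sigma$. Restrict to large $n$ in one class modulo $k$. After collecting terms, we may assume for every $\sigma$ that all $c_j$ are non-zero and that no $\gamma_i/\gamma_j$ with $i\neq j$ is a root of unity.

Suppose first that the sum in \eqref{eq:powersum} is empty for every $\sigma$. The algebraic integers $S(n)\in K$ then have bounded conjugates, so they take finitely many values on our class. Apply Lemma~\ref{lem:closure} to the corresponding orbit of $F^k$. The polynomial $\sum P_i(X_i)$ takes finitely many values on $Y$, so it is constant on each component. Hence $S(n)$ is eventually periodic on the class. After $k$ is replaced with a multiple, the first alternative holds on each subclass.

Now suppose that the sum is non-empty for some $\sigma$. Let $\gamma_1,\ldots,\gamma_D$ be the terms of largest modulus $\rho>1$. We claim that for every $\epsilon>0$,
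\begin{equation}\label{eq:lower}
|c_1\gamma_1^N+\cdots+c_D\gamma_D^N|\geq\rho^N\exp(-\epsilon N)\quad\text{for all large }n.
\end{equation}
For small $\epsilon$ this dominates the rest of \eqref{eq:powersum}, and \eqref{eq:Liouville} then gives the second alternative. The claim is clear for $D=1$, so let $D\geq2$.

If $\rho$ is algebraic, Theorem~\ref{thm:known}(c) shows that $\gamma_1,\ldots,\gamma_D$ all come from integrable pairs, and so are algebraic. In this case \eqref{eq:lower} is the classical growth estimate for non-degenerate power sums (cf.\ \cite{Eve84}), whose proof we recall. Apply Theorem~\ref{thm:subspace} to $\bz=(\gamma_1^N,\ldots,\gamma_D^N)$, with a finite set of places that contains the archimedean ones and outside which the $\gamma_j$ are units. Use the coordinate forms, except that $z_1$ is replaced by $\sum c_jz_j$ at the place given by the inclusion in $\C$. By the product formula and $\log H(\bz)=O(N)$, infinitely many failures of \eqref{eq:lower} would give a fixed non-trivial linear relation among the $\gamma_j^N$ for infinitely many $N$. This contradicts the Skolem--Mahler--Lech theorem.

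If $\rho$ is transcendental, then $\gamma_1,\ldots,\gamma_D$ all come from non-integrable pairs. By Lemma~\ref{lem:modulus}, $\gamma_j/\bar\gamma_1$ is a root of unity for every $j\geq2$. This forces $D=2$. Write $\gamma_1=\alpha^s$ with $\alpha$ a B\"ottcher value, and $\gamma_2=\zeta\bar\alpha^s$. The number $w=\alpha/\bar\alpha$ is not a root of unity, since $\gamma_1/\gamma_2$ is not. The left side of \eqref{eq:lower} equals
$$|c_1|\rho^N\,\bigl|(w^N)^s+\zeta^Nc_2/c_1\bigr|.$$
The last factor is a product of $s$ terms $|w^N-c|$, with $c$ in a fixed finite set of algebraic numbers. Proposition~\ref{prop:Gelfond}, applied to $\alpha$ and $\bar\alpha$, proves \eqref{eq:lower}.
\end{proof}

\subsection{Completion of the proof}
Express the coefficients of the $P_i$ in a basis of the $\Qbar$-vector space that they span. The equation becomes a finite system of equations of the same form over $\Qbar$, so we may assume that $P_i\in\Qbar[z]$. We use induction on $r$, an equation without unknowns being trivial.

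Given $(I,\bu)$, apply Proposition~\ref{prop:dichotomy} to $S(n)=\sum_{i\in I}P_i(f_i^{n+u_i}(a_i))$. On $\Omega_T(I,\bu)$ our equation reads
$$S(n)=-\sum_{j\notin I}P_j(f_j^{n_j}(a_j)).$$
The right side has height at most $Cd^{n-T}$, with $C$ independent of $T$ and $\bn$. Choose $T$ so that $Cd^{-T}<\delta$ and the alternatives of Proposition~\ref{prop:dichotomy} hold for all $n\geq T$. On a residue class of the second kind there are no solutions. On a class of the first kind $S(n)$ is constant, and we are left with an equation of the same form in fewer unknowns. By induction, the solutions in $\Omega_T(I,\bu)$ form an elementary set. Lemma~\ref{lem:cover} completes the proof. \qed

\section{Proof of the corollaries and further comments}
\subsection{Proof of Corollary~\ref{cor:GTZ}}
Choose $e_i\in\N$ such that the iterates $f_i^{e_i}$ have the same degree, and write $n_i=e_im_i+u_i$ with $0\leq u_i<e_i$. Treating each choice of the $u_i$ separately reduces us to equal degrees.

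In case (i), express the equations of $V$ in a $\Q$-basis of the span of their coefficients. The integer points of $V$ are then the common integer zeros of finitely many polynomials over $\Z$, which can be computed if $V$ is defined over $\Qbar$. By Theorem~\ref{thm:real}, $Z(V)$ is elementary, and it is computable when these polynomials are. In case (ii), $Z(V)$ is elementary by Theorem~\ref{thm:integral}.

Elementary sets are definable in Presburger arithmetic. By a theorem of Ginsburg and Spanier \cite[Theorem~1.3]{GS66}, every such subset of $\N_0^r$ is a finite union of cosets of finitely generated subsemigroups, and this description can be computed from a defining formula. \qed

\subsection{Proof of Corollary~\ref{cor:DML}}
First consider real escaping pairs of eventually constant sign whose degrees, possibly different, are all at least $q\geq2$. Fix a real number field $K$ over which the pairs and the $\psi_i$ are defined. We claim that there is a computable $C$ such that, for every $P\in E_L$, the sign of $P(x(m))$ is constant in the range
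\begin{equation}\label{eq:range}
q^m\geq C(1+h(P)).
\end{equation}

We use induction on the number of distinct degrees. Let $d$ be the largest degree, and let $d'$ be the next largest, or $1$ if there is none. Let $y$ consist of the coordinates of $x(m)$ belonging to degrees less than $d$, and let $R$ be obtained by substituting $y$ in $P$. Then
$$1+h(R)\leq C'\bigl(1+h(P)+(d')^m\bigr)$$
with a computable $C'$. Since $d'<d$ and $q\leq d$, the condition \eqref{eq:range} with $C$ large enough implies the hypothesis of Proposition~\ref{prop:sign} for $R$ and the pairs of degree $d$. The sign of $P(x(m))$ is then determined by the signs of the numbers $c_j(R)=Q_j(y)$. The coefficients of $Q_j$ are fixed linear forms in those of $P$, so $h(Q_j)\leq h(P)+O(1)$ with a computable constant. The claim follows by induction.

Now let $k$ be an even multiple of the periods of the preperiodic pairs. Write $n=u+km$, where $u$ runs through $k$ consecutive integers exceeding all the preperiods. For fixed $u$ the preperiodic coordinates are constant, and substituting them gives a polynomial of height at most $\log H+O(1)$. Apply the claim to the remaining pairs $(f_i^k,f_i^u(a_i))$ with $q=2^k$. Since $q^m=2^{n-u}$, we obtain the stated range. The assertion on return sets follows by passing to equations over $\Z$ as in the previous subsection. \qed

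\subsection{Proof of Corollary~\ref{cor:Pillai}}
By Proposition~\ref{prop:aux}, $\alpha_1$ and $\alpha_2$ are multiplicatively independent. We have
$$\log\max\{1,|f_i^n(a_i)|\}=d^n\log|\alpha_i|+O(1).$$
The values of $d^{m-n}\log|\alpha_1|/\log|\alpha_2|$ other than $1$ are bounded away from $1$. For all but finitely many of the corresponding $(m,n)$, one of the two terms is therefore more than twice the other in modulus, and the inequality follows.

At most one value of $m-n$ remains. After moving one starting point along its orbit, we may assume that $m=n$ and $|\alpha_1|=|\alpha_2|$. Then
$$f_1^n(a_1)-f_2^n(a_2)=b_1\alpha_2^N\bigl((\alpha_1/\alpha_2)^N-b_2/b_1\bigr)+O(1),$$
and Proposition~\ref{prop:Gelfond} applies. \qed

\subsection{Further comments}\label{sec:comments}
Three obstacles separate our results from a complete answer to Problem~\ref{prob:GTZ}. If $d_1$ and $d_2$ are multiplicatively independent, we cannot rule out that $d_1^m\log|\alpha_1|-d_2^n\log|\alpha_2|$ stays bounded along an infinite sequence, so there may be no dominant term. If some orbits are infinite but bounded, a general equation has coefficients that depend on them, and we have no adequate lower bound for these coefficients. Finally, a general equation in non-real orbits may have three or more transcendental terms of equal modulus, which Proposition~\ref{prop:Gelfond} does not cover.

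There are also questions of effectivity. Our algorithm terminates by Noetherianity and by Proposition~\ref{prop:aux}, and we have not bounded its running time. An explicit lower bound for the non-zero values of $|e_1\log\alpha_1+\cdots+e_r\log\alpha_r|$ would be a first step. Theorem~\ref{thm:integral} and Corollary~\ref{cor:Pillai} are ineffective as proved here, because they use the Subspace Theorem.

\end{document}
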